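\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remi}{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\simp}{\partial_{\triangle}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\W}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\nb}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\long\def\Restate#1#2{\medskip\par\noindent{\bfseries Theorem \ref{#1}.} {\itshape #2}\par\medskip}

\begin{document}
\title[Relative hyperbolicity, rectangles, and simplicial boundaries]
{Relative hyperbolicity of cubulated groups: rectangles and simplicial boundaries}
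\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Behrstock--Hagen which characterizes relative hyperbolicity of a group acting geometrically on a CAT(0) cube complex: the simplicial boundary must consist of isolated points together with the pairwise-disjoint boundaries of the peripheral cores. The proof uses medians, gates, and limits of rectangles. It needs no disc diagrams, no visibility hypothesis, and no rank rigidity. The printed statement of the original converse omits an inclusion that its proof uses. We make this inclusion explicit, and show separately that it can be dropped whenever the subcomplexes involved are analytic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
In this paper, we revisit the relationship between the peripheral structures of a cocompactly cubulated group and the boundary of the cube complex on which it acts. The \emph{simplicial boundary} $\simp\X$ of a CAT(0) cube complex $\X$, due to Hagen~\cite{Hag13}, is built from infinite families of hyperplanes. Its edges record pairs of families that cross, so its positive-dimensional part locates the failure of hyperbolicity.

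Hruska--Kleiner~\cite{HK05} showed that the Tits boundary of a CAT(0) group detects hyperbolicity relative to virtually abelian subgroups. Behrstock--Hagen~\cite[Theorems~3.1 and~3.7]{BH16} obtained a cubical counterpart with arbitrary peripheral subgroups, and this is the result we reprove. Abbott--Behrstock--Russell~\cite{ABR23} later proved an analogue for hierarchically hyperbolic groups. The results of~\cite{BH16} on thickness are not considered here.

\subsection*{Relative hyperbolicity}
Throughout, $G$ acts properly and cocompactly on the CAT(0) cube complex $\X$, and $\PP$ is a finite collection of subgroups. We fix a 0-cube $o$ and write $\Y_P$ for the convex hull of the orbit $Po$.

\Restate{thm:forward}{Suppose that $G$ is hyperbolic relative to $\PP$. Then each $P\in\PP$ is quasiconvex, the subcomplexes $g\simp\Y_P$, indexed by the cosets $gP$, are pairwise disjoint, and every simplex of $\simp\X$ outside them is an isolated 0-simplex. If $G$ is infinite and each $P$ has infinite index, then there is such a 0-simplex, and there are infinitely many unless $G$ is virtually cyclic.}

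\Restate{thm:converse}{For each $P\in\PP$, let $\bS_P$ be a $P$-invariant subcomplex of $\simp\X$. Suppose that:
\begin{enumerate}
\item Each $P\in\PP$ is quasiconvex.
\item The subcomplexes $g\bS_P$, indexed by the cosets $gP$, are pairwise disjoint, and every simplex outside them is an isolated 0-simplex.
\item Every limit simplex of $Po$ lies in $\bS_P$.
\item Every positive-dimensional simplex of $\bS_P$ lies in $\simp\Y_P$.
\end{enumerate}
Then $G$ is hyperbolic relative to $\PP$.}

Conditions (3) and (4) are automatic for $\bS_P=\simp\Y_P$, so the two theorems together characterize relative hyperbolicity. The converse needs no assumption on indices and no passage to commensurable subgroups.

\begin{remi}
Condition (4) is absent from the printed statement of~\cite[Theorem~3.7]{BH16}, but it is used in the proof. The superconvexity step of~\cite[Lemma~3.9]{BH16} takes each simplex of $\bS_P$ to be represented by hyperplanes crossing $\Y_P$. The analogue in~\cite[Theorem~1.1]{ABR23} likewise requires each subcomplex to equal the limit set. Section~\ref{sec:analytic}, which the two theorems above do not depend on, removes (4) whenever the $\bS_P$ are analytic, for example connected. We do not prove that (4) can be removed for arbitrary non-analytic subcomplexes. That assertion contains a weak form of flat closing which the argument of~\cite{BH16} does not address either; see Remark~\ref{rem:closing}.
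\end{remi}

\subsection*{The proof and earlier work}
Both theorems pass through one intermediate property: the translates of the $\Y_P$ have bounded coarse intersections, and every wide rectangle lies near one of them. Genevois showed that a property of this kind characterizes relative hyperbolicity~\cite[Theorem~5.1]{Gen19}, building on his study of cone-offs by disc diagrams~\cite[Theorems~4.1 and~5.7]{Gen21}. His criterion does not involve the boundary. We do not assume it, but we borrow two ideas from its proof: wide rectangles are fat polygons in the sense of Dru\c{t}u--Sapir, and Bowditch's hyperbolicity criterion should be applied to intervals. Taking limits to pass from the boundary to isolation goes back to~\cite{HK05} and~\cite{BH16}.

The simplification comes from three places. First, one median formula (Lemma~\ref{lem:rectangle}) does the work of the disc diagrams. Second, the boundary hypothesis controls all wide rectangles once we take limits at two well-chosen corners. Third, fineness follows by projecting a circuit onto one convex subcomplex, in the spirit of~\cite{Sis13}. The two long lemmas on which the original converse rests~\cite[Lemmas~3.8 and~3.9]{BH16} are thereby replaced by Lemmas~\ref{lem:fine} and~\ref{lem:hyperbolic}, which take a few lines each. In the forward direction we use finite rectangles where~\cite{BH16} uses orthants, so the question of which simplices are realized by orthants does not arise.

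We quote only general facts about hyperbolic graphs and relatively hyperbolic groups, and the foundations of cube complexes and their simplicial boundaries.

\section{Preliminaries}\label{sec:prelim}
We write $\nb_r(A)$ for the closed $r$-neighborhood of $A$.

\subsection{Relatively hyperbolic groups}
We use Bowditch's definition~\cite{Bow12}; see~\cite{Hru10} for its equivalence with the others. As usual, finite subgroups may be added to or removed from a peripheral collection.

\begin{defn}[Fine, relatively hyperbolic]\label{defn:relhyp}
A graph is \emph{fine} if each edge lies in only finitely many embedded cycles of each length. The group $G$ is \emph{hyperbolic relative to} a finite collection of infinite, finitely generated subgroups if it acts on a connected fine hyperbolic graph, with finite edge stabilizers and finitely many orbits of edges, so that these subgroups are the stabilizers of orbit representatives of the vertices of infinite valence.
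\end{defn}

\begin{prop}[{\cite[Proposition~3.1]{Bow14}; see also~\cite{MS13}}]\label{prop:guess}
Let $\Lambda$ be a connected graph and let $h\geq0$. Suppose that each pair of vertices $x,y$ lies in a connected subgraph $L(x,y)$, that $\diam L(x,y)\leq h$ when $x,y$ are equal or adjacent, and that $L(x,y)\subseteq\nb_h(L(x,w)\cup L(w,y))$ for all $x,y,w$. Then $\Lambda$ is hyperbolic.
\end{prop}

If $G$ is hyperbolic relative to $\PP$, then any geodesic space on which $G$ acts geometrically is asymptotically tree-graded with respect to the orbits of the cosets~\cite[Theorems~1.11 and~5.1]{DS05}. For the graph $\X^{(1)}$, this has the following consequences.

\begin{prop}[{\cite[Lemma~4.15 and Theorem~4.1]{DS05}}]\label{prop:DS}
Let $G$ be hyperbolic relative to $\PP$.
\begin{enumerate}
\item Geodesics with endpoints in $gPo$ stay uniformly close to $gPo$.
\item For each $r$, the sets $\nb_r(gPo)\cap\nb_r(g'P'o)$, for distinct cosets, have uniformly bounded diameter.
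\item There are $\theta,\chi>0$ and $\nu\geq8$ with the following property. Suppose that, in a geodesic quadrilateral, each vertex is at distance at least $\nu\theta$ from the two sides not containing it, and each point of a side at distance at least $2\theta$ from its endpoints is at distance at least $\theta$ from the other sides. Then the quadrilateral lies in some $\nb_\chi(gPo)$.
\end{enumerate}
\end{prop}

The next fact is used only to count isolated 0-simplices.

\begin{prop}[{\cite[Corollaries~1.7 and~4.5]{Osi06}}]\label{prop:osin}
If $G$ is infinite and hyperbolic relative to a collection $\PP$ of proper subgroups, then $G$ is hyperbolic relative to $\PP\sqcup\{E\}$ for some infinite virtually cyclic subgroup $E$.
\end{prop}

\subsection{CAT(0) cube complexes}
For the following standard facts, see~\cite{Sag95,Che00} and~\cite[Section~2]{Gen19}. Since the action is geometric, $\X$ is uniformly locally finite and finite-dimensional. From now on, \emph{points} of $\X$ are 0-cubes and $d$ is the graph metric.

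Let $\W(A|B)$ be the set of hyperplanes separating $A$ from $B$. We omit braces, writing for instance $\W(xx'|yy')$. Then
\[d(x,y)=|\W(x|y)|\qquad\text{and}\qquad\W(x|z)=\W(x|y)\mathbin{\triangle}\W(y|z).\]
The \emph{interval} $[x,y]$ consists of the points on geodesics from $x$ to $y$. These are the points $z$ with $\W(z|xy)=\emptyset$. The \emph{median} $\mu(x,y,z)$ is the unique point that lies, for every hyperplane, on the side containing at least two of $x,y,z$.

A set is \emph{convex} if it contains the interval between any two of its points. The \emph{convex hull} of $A$ is $\{z:\W(z|A)=\emptyset\}$. For a nonempty convex set $\Y$, let $\cH(\Y)$ be the set of hyperplanes crossing $\Y$. Each $x$ has a unique nearest point $\pi_\Y x\in\Y$, called its \emph{gate}, and
\begin{equation}\label{eq:gate}
\W(x|\pi_\Y x)=\W(x|\Y),\qquad \W(\pi_\Y x|\pi_\Y y)=\W(x|y)\cap\cH(\Y).
\end{equation}
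In particular, $d(z,\Y)\leq d(x,\Y)+d(y,\Y)$ when $z\in[x,y]$.

\begin{defn}[Quasiconvex]
A subgroup $P$ is \emph{quasiconvex} if, for some $K$, all intervals between points of $Po$ lie in $\nb_K(Po)$.
\end{defn}

The next lemma is due to Haglund~\cite[Theorem~H]{Hgl08}. The proof is adapted from~\cite[Section~4]{Gen19}.

\begin{lem}\label{lem:hull}
If $P$ is quasiconvex, then $\Y_P$ lies in a bounded neighborhood of $Po$.
\end{lem}

\begin{proof}
Let $y\in\Y_P$ and let $x\in Po$ be nearest to $y$. Each $H\in\W(x|y)$ separates $x$ from some $x'\in Po$, and hence from $z=\mu(x,y,x')$. Since $z\in[x,y]\cap[x,x']$, we have $d(z,x)=d(z,Po)\leq K$. So $d(x,y)$ is at most the number of edges in the $K$-ball about $x$.
\end{proof}

\begin{defn}[Rectangle, width]
A \emph{rectangle} is a quadruple $(a,b,b',a')$ of points such that $\W(a|a')=\W(b|b')$ and this set is disjoint from $\W(a|b)$. It follows that $\W(a|b)=\W(a'|b')$. The \emph{width} is $\min\{d(a,b),d(a,a')\}$.
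\end{defn}

The following is a form of the familiar description of four points in a median graph; compare~\cite[Section~2]{Gen19}.

\begin{lem}\label{lem:rectangle}
Given points $x,y,y',x'$, put
\[a=\mu(x',x,y),\quad b=\mu(a,y,y'),\quad a'=\mu(a,x',y'),\quad b'=\mu(b,y',a').\]
Then $(a,b,b',a')$ is a rectangle, with $\W(a|b)=\W(xx'|yy')$ and $\W(a|a')=\W(xy|x'y')$.
\end{lem}

\begin{proof}
By the majority rule, $\W(a|y)=\W(xx'|y)$, so $\W(a|b)=\W(a|yy')=\W(xx'|yy')$. In the same way, $\W(a|a')=\W(a|x'y')=\W(xy|x'y')$. These two sets are disjoint, and both lie in $\W(a|y')$. By the majority rule again, $\W(a|b')$ is their union. Hence $\W(b|b')=\W(a|a')$.
\end{proof}

\section{The simplicial boundary}\label{sec:boundary}

\subsection{Boundary sets}
We recall the construction from~\cite{Hag13}. \emph{Almost all} means all but finitely many.

\begin{defn}[Boundary set, simplicial boundary]
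A \emph{boundary set} is an infinite set $\cU$ of hyperplanes such that:
\begin{enumerate}
\item A hyperplane separating two elements of $\cU$ belongs to $\cU$.
\item Among any three pairwise-disjoint elements of $\cU$, one separates the other two.
\item Each element of $\cU$ has a side containing only finitely many elements of $\cU$.
\end{enumerate}
The simplices of $\simp\X$ are the classes $[\cU]$ of boundary sets modulo finite symmetric difference. The simplex $[\cU]$ is a face of $[\cV]$ when almost all elements of $\cU$ lie in $\cV$.
\end{defn}

This is a simplicial complex because of the decomposition theorem~\cite[Theorem~3.10 and its corrigendum]{Hag13}, of which we use two parts. Up to finite sets, a boundary set is the union of representatives of the finitely many vertices of its simplex. Up to finite sets, a boundary set representing an edge is the union of two infinite sets $\cU,\cV$ such that each element of $\cV$ crosses almost all elements of $\cU$.

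For convex $\Y$, the boundary $\simp\Y$ is identified with the subcomplex of those $[\cU]$ for which almost all elements of $\cU$ cross $\Y$; see~\cite[Theorem~3.15]{Hag13}.

A \emph{chain} is a sequence of pairwise-disjoint hyperplanes $H_1,H_2,\dots$ in which $H_j$ separates $H_i$ from $H_k$ whenever $i<j<k$. By finite-dimensionality, condition (2), and Ramsey's theorem, every infinite subset of a boundary set contains an infinite chain.

\subsection{Limit simplices}
Sets of hyperplanes \emph{converge} if their indicator functions converge pointwise. There are countably many hyperplanes, so every sequence of such sets has a convergent subsequence.

\begin{lem}\label{lem:limit}
If $d(x,y_n)\to\infty$ and $\W(x|y_n)\to\cU$, then $\cU$ is a boundary set.
\end{lem}

\begin{proof}
Choose geodesics from $x$ to $y_n$. For each $k$, infinitely many of them share their first $k$ edges, so $\cU$ is infinite. Conditions (1) and (2) hold for the hyperplanes crossing a geodesic, and they pass to limits. If $H,H'\in\cU$ and $H'$ lies on the same side of $H$ as $x$, then $H'$ separates $x$ from $H$. This gives (3).
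\end{proof}

\begin{defn}[Limit simplex]
If all $y_n$ in Lemma~\ref{lem:limit} lie in $A$, then $[\cU]$ is a \emph{limit simplex} of $A$.
\end{defn}

The simplex $[\cU]$ does not depend on $x$. Moving each $y_n$ a distance at most $r$, and passing to a subsequence, changes $\cU$ by at most $r$ hyperplanes. Thus $A$ and $\nb_r(A)$ have the same limit simplices. The limit simplices of a convex set $\Y$ lie in $\simp\Y$.

\section{Relatively hyperbolic cubulated groups}\label{sec:relhyp}
Let $\cY$ be the family of translates $g\Y_P$, indexed by the cosets $gP$ with $P\in\PP$. We call these the \emph{members}, and regard two members as distinct when their indices are. If each $P$ is quasiconvex, then Lemma~\ref{lem:hull} and properness show that each ball meets only finitely many members.

\begin{defn}[Isolated family]\label{defn:isolated}
The family $\cY$ is \emph{isolated} if:
\begin{enumerate}
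\item[(I1)] For each $r$ there is an integer $\kappa(r)\geq1$ such that $\diam(\nb_r(\Y)\cap\nb_r(\Y'))<\kappa(r)$ for all distinct members $\Y,\Y'$.
\item[(I2)] There is an integer $D\geq1$ such that each rectangle of width at least $D$ lies in the $D$-neighborhood of a member.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:projection}
Suppose that $\cY$ is isolated, and let $B=\max\{D,\kappa(D)\}$. Then $\diam\pi_\Y(\Y')<B$ for all distinct members $\Y,\Y'$.
\end{lem}

\begin{proof}
Suppose that $a,b\in\pi_\Y(\Y')$ and $d(a,b)\geq B$. Let $a',b'$ be their gates in $\Y'$, and write $a=\pi_\Y z$ with $z\in\Y'$. A hyperplane separating $a$ from $\Y'$ separates $a$ from $z$, so it does not cross $\Y$. Hence $\W(a|a')=\W(\Y|\Y')$. The same holds for $\W(b|b')$, so $(a,b,b',a')$ is a rectangle.

If $d(a,a')<D$, then $a,b\in\Y\cap\nb_D(\Y')$, contrary to (I1). Otherwise the rectangle lies in $\nb_D(\Y'')$ for some member $\Y''$. By (I1), the points $a,b$ force $\Y''=\Y$, while $a',b'$ force $\Y''=\Y'$. This is a contradiction.
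\end{proof}

\subsection{From a peripheral structure to the boundary}

\begin{thm}\label{thm:forward}
Suppose that $G$ is hyperbolic relative to $\PP$. Then each $P\in\PP$ is quasiconvex, the subcomplexes $g\simp\Y_P$, indexed by the cosets $gP$, are pairwise disjoint, and every simplex of $\simp\X$ outside them is an isolated 0-simplex. If $G$ is infinite and each $P$ has infinite index, then there is such a 0-simplex, and there are infinitely many unless $G$ is virtually cyclic.
\end{thm}

\begin{proof}
Quasiconvexity and (I1) follow from Proposition~\ref{prop:DS} and Lemma~\ref{lem:hull}. Join consecutive points of a rectangle by geodesics. Adjacent sides concatenate to geodesics, and the distance between opposite sides is at least the width. So Proposition~\ref{prop:DS}(3) applies once the width is at least $\nu\theta$, and this gives (I2). Thus $\cY$ is isolated.

\textbf{Disjointness:} A finite chain of hyperplanes that all cross $\Y'$ lies in $\W(x|y)$ for some $x,y\in\Y'$. By \eqref{eq:gate} and Lemma~\ref{lem:projection},
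\begin{equation}\label{eq:chain}
\text{fewer than $B$ hyperplanes of a chain cross both of two distinct members.}
\end{equation}
Every boundary set contains an infinite chain, so the subcomplexes $\simp\Y$ are pairwise disjoint.

\textbf{Edges:} Represent an edge by $\cU\cup\cV$, where each element of $\cV$ crosses almost all elements of $\cU$. Choose infinite chains $(U_i)$ in $\cU$ and $(V_j)$ in $\cV$. For each $m\geq m_0=4D+B$, choose $i_m$ so that $V_1$ and $V_m$ cross $U_i$ for all $i\geq i_m$.

Let $n\geq i_m+D$. Apply Lemma~\ref{lem:rectangle} to points in the four corner regions cut out by the pairs $U_{i_m},U_n$ and $V_1,V_m$. This gives a rectangle with
\[U_{i_m},\dots,U_n\in\W(a|b)\qquad\text{and}\qquad V_1,\dots,V_m\in\W(a|a').\]
It lies within $D$ of a member $\Y_{m,n}$, so at most $2D$ hyperplanes in each of these lists miss $\Y_{m,n}$. Any two of the members $\Y_{m,n}$ are therefore both crossed by at least $B$ of $V_1,\dots,V_{m_0}$. By \eqref{eq:chain}, they are all the same member $\Y$. Letting $m$ and $n$ grow, we see that almost all $V_j$ and almost all $U_i$ cross $\Y$.

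By \eqref{eq:chain} again, either chain alone determines $\Y$. Changing one chain at a time shows that $\Y$ depends on neither. Hence $\cU-\cH(\Y)$ and $\cV-\cH(\Y)$ contain no infinite chain and are finite. So the edge lies in $\simp\Y$.

By disjointness, all edges of a positive-dimensional simplex lie in the same $\simp\Y$. This subcomplex then contains all vertices of the simplex, and hence the simplex itself. The simplices outside $\bigcup_\Y\simp\Y$ are thus isolated 0-simplices.

\textbf{Existence of isolated 0-simplices:} Take $E$ from Proposition~\ref{prop:osin}. The complex $\simp\Y_E$ is nonempty by Lemma~\ref{lem:limit}. By disjointness for $\PP\sqcup\{E\}$, its $[G:E]$ translates are disjoint from one another and from every $g\simp\Y_P$. So at least $[G:E]$ vertices lie outside the $g\simp\Y_P$.
\end{proof}

\subsection{From the boundary to a peripheral structure}

\begin{thm}\label{thm:converse}
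For each $P\in\PP$, let $\bS_P$ be a $P$-invariant subcomplex of $\simp\X$. Suppose that:
\begin{enumerate}
\item Each $P\in\PP$ is quasiconvex.
\item The subcomplexes $g\bS_P$, indexed by the cosets $gP$, are pairwise disjoint, and every simplex outside them is an isolated 0-simplex.
\item Every limit simplex of $Po$ lies in $\bS_P$.
\item Every positive-dimensional simplex of $\bS_P$ lies in $\simp\Y_P$.
\end{enumerate}
Then $G$ is hyperbolic relative to $\PP$.
\end{thm}

\begin{proof}
For $\Y=g\Y_P$, put $\bS_\Y=g\bS_P$. By (3) and Lemma~\ref{lem:hull}, this subcomplex contains the limit simplices of $\nb_r(\Y)$ for every $r$. We first show that $\cY$ is isolated.

\textbf{Verifying (I1):} Suppose that (I1) fails for some $r$. Then there are distinct members $\Y_n,\Y'_n$ and points $x_n,y_n\in\nb_r(\Y_n)\cap\nb_r(\Y'_n)$ with $d(x_n,y_n)\to\infty$. Translating and passing to a subsequence, we may assume that $x_n=x$, and then that $\Y_n=\Y$ and $\Y'_n=\Y'$. A limit simplex of $\{y_n\}$ lies in $\bS_\Y\cap\bS_{\Y'}$, contrary to (2).

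\textbf{Limits of rectangles:} Let $(a_n,b_n,b'_n,a'_n)$ be rectangles whose widths tend to infinity. Translating and passing to a subsequence, we may assume that
\[a_n=a,\qquad\W(a|b_n)\to\cU,\qquad\W(a|a'_n)\to\cV.\]
Then $\W(a|b'_n)\to\cU\sqcup\cV$. All three limits are boundary sets, so $[\cU\sqcup\cV]$ is a simplex with a proper face $[\cU]$. By (2) and (4), there is a member $\Y$ such that
\begin{equation}\label{eq:limit}
[\cU]\subseteq\bS_\Y,\qquad\text{and almost all elements of $\cU\sqcup\cV$ cross $\Y$.}
\end{equation}
We use this observation twice.

\textbf{Rectangles leaving a member:} We claim that there is $L$ such that, for every member $\Y$ and all points $x,y$,
\begin{equation}\label{eq:contract}
d(\pi_\Y x,\pi_\Y y)\geq L\quad\Longrightarrow\quad|\W(\Y|xy)|<L.
\end{equation}
(This is a contraction property; compare~\cite[Section~4]{Gen19}.) Applied to $\pi_\Y x,\pi_\Y y,y,x$, Lemma~\ref{lem:rectangle} gives a rectangle with $a=\pi_\Y x$, $b=\pi_\Y y$, and $\W(a|a')=\W(\Y|xy)$. So if the claim fails, there are rectangles whose widths tend to infinity, and members $\Y_n$, such that $a_n,b_n\in\Y_n$ and no element of $\W(a_n|a'_n)$ crosses $\Y_n$.

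Pass to a limit as above. Finitely many members contain $a$, so we may assume that $\Y_n=\Y'$ for all $n$. Then $[\cU]$ is a limit simplex of $\Y'$, so the member in \eqref{eq:limit} is $\Y'$, by (2). But no element of $\cV$ crosses $\Y'$. This contradiction proves the claim.

\textbf{Verifying (I2):} If (I2) fails, choose for each $n$ a rectangle of width at least $n$ that lies in the $n$-neighborhood of no member. Pass to a limit, and let $\Y$ be as in \eqref{eq:limit}. Then
\[d(\pi_\Y b_n,\pi_\Y b'_n)=|\W(a|a'_n)\cap\cH(\Y)|\longrightarrow\infty,\]
so $|\W(\Y|b_nb'_n)|<L$ for large $n$. A hyperplane that separates $b_n$ from $\Y$, but does not separate $a$ from $\Y$, lies in $\W(a|b_n)$. It therefore does not separate $b_n$ from $b'_n$, and so it lies in $\W(\Y|b_nb'_n)$. Hence
\[d(b_n,\Y)\leq d(a,\Y)+L.\]
By symmetry, the same bound holds for $a'_n$. Twice this bound holds for $b'_n\in[b_n,a'_n]$. For large $n$, this contradicts the choice of the rectangles.

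\textbf{Conclusion:} Form a graph $\Gamma$ from $\X^{(1)}$ by adding, for each member $\Y$, a vertex $v_\Y$ joined to every point of $\Y$. Each edge of $\Gamma$ has an endpoint in $\X$. The points of $\X$ have finite valence in $\Gamma$, have finite stabilizers, and form finitely many orbits. So edge stabilizers are finite and there are finitely many orbits of edges. The stabilizer of $v_{\Y_P}$ is $P$, which is finitely generated because it acts geometrically on $\Y_P$. By Lemmas~\ref{lem:fine} and~\ref{lem:hyperbolic} below, $\Gamma$ satisfies Definition~\ref{defn:relhyp}.
\end{proof}

The next two lemmas use only that $\cY$ is isolated and that each ball meets finitely many members.

\begin{lem}\label{lem:fine}
The graph $\Gamma$ is fine.
\end{lem}

\begin{proof}
Suppose that an embedded $n$-cycle passes through $v_\Y$, with neighbors $x,y\in\Y$. The rest of the cycle leads from $x$ to $y$ in at most $n$ steps. Each step is either an edge of $\X$ or a passage through some $v_{\Y'}$ with $\Y'\neq\Y$. By \eqref{eq:gate} and Lemma~\ref{lem:projection}, each step moves the gate in $\Y$ by at most $B$. Hence $d(x,y)\leq nB$.

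The points of $\X$ on the cycle therefore form a set of $d$-diameter at most $n^2B$. Balls in $\X$ are finite and meet finitely many members, so a given edge lies in only finitely many such cycles.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
The graph $\Gamma$ is hyperbolic.
\end{lem}

\begin{proof}
The graph $\Gamma$ is quasi-isometric to the graph $\Lambda$ obtained from $\X^{(1)}$ by joining any two points that lie in a common member. We apply Proposition~\ref{prop:guess} to the subgraphs of $\Lambda$ spanned by the intervals $[x,y]$ of $\X$. If $x,y$ are adjacent in $\Lambda$, then $[x,y]$ has $\Lambda$-diameter 1, because members are convex.

Let $z\in[x,y]$ and let $w$ be any point. Applied to $z,x,w,y$, Lemma~\ref{lem:rectangle} gives a rectangle with $a=z$, $b\in[x,w]$, and $a'\in[w,y]$. If its width is less than $D$, then $z$ is within $D$ of $b$ or $a'$. Otherwise, (I2) gives $d_\Lambda(z,b)\leq2D+1$. So $h=2D+1$ works.
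\end{proof}

This completes the proof of the characterization.

\section{Subcomplexes not assumed to bound the cores}\label{sec:analytic}
The goal of this section is to remove condition (4) from Theorem~\ref{thm:converse}. Sets of hyperplanes form a compact metrizable space under pointwise convergence.

\begin{defn}[Analytic subcomplex]
A subcomplex of $\simp\X$ is \emph{analytic} if the boundary sets representing its positive-dimensional simplices form an analytic subset of this space.
\end{defn}

Being a boundary set is a Borel condition, and the face relation is Borel. Hence each component of $\simp\X$ is analytic, and so is any countable union of components. Under condition (2), each $\bS_P$ is a union of components. It is therefore analytic if only countably many of them are positive-dimensional. We will use that Borel preimages of analytic sets are analytic, and that analytic subsets of Polish spaces have the Baire property~\cite[14.4 and~21.6]{Kec95}.

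\begin{thm}\label{thm:analytic}
If conditions (1)--(3) of Theorem~\ref{thm:converse} hold and each $\bS_P$ is analytic, then $G$ is hyperbolic relative to $\PP$.
\end{thm}

\begin{proof}
Condition (4) was used only to obtain (I2). So (I1) holds, and it suffices to prove (I2).

\textbf{Grids:} A \emph{box} is a product of two possibly infinite intervals of $\Z$, with the $\ell^1$ metric. A \emph{grid} is an isometric embedding of a box in $\X$. Opposite edges of a 4-cycle are dual to the same hyperplane, so each hyperplane crossing a grid cuts its box along one horizontal or vertical line.

An \emph{$r$-block} is a translate of $[0,\kappa(r)]^2$ in the domain of a grid. It is \emph{good} if its image lies in the $r$-neighborhood of a member. Applying (I1) to overlapping blocks gives:
\begin{itemize}
\item[$(*)$] If a box has sides at least $\kappa(r)$ and all its $r$-blocks are good, then its image lies in the $r$-neighborhood of a single member.
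\end{itemize}

Let $\Omega$ be the Polish space of grids with domain $\Z^2$, under pointwise convergence. The group $G\times\Z^2$ acts on $\Omega$. Let $\Omega_r$ be the set of $F\in\Omega$ that lie in the $r$-neighborhood of a member.

The four quadrants of $F\in\Omega$ determine positive-dimensional limit simplices, and consecutive ones share a face. By (2), all four lie in one $\bS_\Y$; put $\lambda(F)=\Y$. The map $\lambda$ is $G$-equivariant and $\Z^2$-invariant. Its fibers are analytic, since $F\mapsto\bigcup_{n\geq0}\W(F(0,0)|F(n,n))$ is Borel. By (3), if $F$ maps a translate of a quadrant into a bounded neighborhood of $\Y$, then $\lambda(F)=\Y$.

\textbf{A minimal counterexample:} We claim that $\Omega=\Omega_r$ for some $r$. Call a closed invariant subset of $\Omega$ \emph{bad} if it lies in no $\Omega_r$, and suppose that $\Omega$ is bad. Fix a finite set of representatives of the $G$-orbits of points. Let $K_r$ be the compact set of $F\in\Omega$ for which $F(0)$ is one of these representatives and $[0,\kappa(r)]^2$ is not good. By $(*)$, a closed invariant set is bad exactly when it meets every $K_r$. So Zorn's lemma gives a minimal bad set $Z$.

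There are countably many members. By Baire's theorem, some fiber $\lambda^{-1}(\Y)$ is comeager in a nonempty relatively open set $O\subseteq Z$. Shrink $O$ so that $F(0)$ is the same point $x$ for all $F\in O$, and put $\rho=d(x,\Y)$. For $F\in Z$, let
\[A(F)=\{t\in\Z^2:F(\,\cdot+t)\in GO\}.\]
The set $\{F\in Z:A(F)=\emptyset\}$ is closed, invariant, and smaller than $Z$, so it lies in some $\Omega_r$. Since $Z\cap K_r$ is compact, there is $M$ such that, for all $F\in Z$, every $r$-block at distance at least $M$ from $A(F)$ is good.

\textbf{Return times:} Let $F\in O$ and $t\in A(F)$, say $gF(\,\cdot+t)\in O$. The set of $F'\in O$ with $gF'(\,\cdot+t)\in O$ is nonempty and open in $Z$. For a generic such $F'$, both of these grids lie in $\lambda^{-1}(\Y)$. Hence $g\Y=\Y$, and so $d(F(t),\Y)=\rho$.

Let $R$ be the smallest box containing $A(F)$. For $s\in R$, choose four points of $A(F)$ lying weakly to the left of, to the right of, above, and below $s$. A hyperplane separating $F(s)$ from $\Y$ separates the image of one of these points from $\Y$. Thus $F(R)\subseteq\nb_{4\rho}(\Y)$.

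By $(*)$, each coordinate half-plane at distance at least $M$ from $R$ is mapped into the $r$-neighborhood of a member, which must be $\lambda(F)$. There are two cases. If a factor of $R$ is bounded, then every point of $\Z^2$ lies on a geodesic between two such half-planes, so $F\in\Omega_{2r}$. Otherwise $R$ contains a translate of a quadrant, so $\Y=\lambda(F)$. Every point of $\Z^2$ then lies in one of the half-planes or within $2M$ of $R$.

In both cases $F\in\Omega_{r'}$, where $r'=\max\{2r,4\rho+2M\}$ is independent of $F\in O$. Hence $Z\subseteq\Omega_{r'}$. This contradiction proves the claim.

\textbf{Conclusion:} Let $\Omega=\Omega_r$. There is $M'$ such that, in any grid, every $r$-block at distance at least $M'$ from the complement of the domain is good. Otherwise, a limit of translated counterexamples would lie in $K_r$, which is empty.

Given a rectangle $(a,b,b',a')$, choose geodesics $(x_i)$ from $a$ to $b$ and $(y_j)$ from $a$ to $a'$. Put $F(i,j)=\mu(x_i,y_j,b')$. Then $\W(a|F(i,j))=\W(a|x_i)\sqcup\W(a|y_j)$, so $F$ is a grid whose corners are the given points. If the width is at least $\kappa(r)+2M'$, apply $(*)$ to the box shrunk by $M'$ on each side. This shows that the rectangle lies within $r+2M'$ of a member, which proves (I2).
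\end{proof}

\begin{rem}[Arbitrary subcomplexes]\label{rem:closing}
Suppose that $\simp\X$ has positive-dimensional components and that $G$ permutes them freely. Using the axiom of choice, let $\bS$ be the union of one component from each orbit. Then $\bS$ has trivial stabilizer and satisfies (1)--(3) with $\PP=\{\{1\}\}$. However, $G$ is not hyperbolic, by Theorem~\ref{thm:forward}.

Removing (4) with no restriction on the $\bS_P$ would therefore show that every non-hyperbolic $G$ has a nontrivial element stabilizing a positive-dimensional component of $\simp\X$. For torsion-free $G$, this is a weak form of flat closing. Flat closing is open for cocompactly cubulated groups~\cite[Section~1.1]{AH26}, and we do not know whether this weak form holds.
\end{rem}

\end{document}
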